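# A SHORT PROOF OF THE INVARIANCE PRINCIPLE UNDER THE MAXWELL–WOODROOFE CONDITION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the invariance principle of Peligrad and Utev [*Ann. Probab.* **33** (2005) 798–815], including uniform integrability and the identification of the variance in the nonergodic case. The summand is expanded in a telescoping series whose terms are estimated directly by Doob's inequality. The same expansion gives the Peligrad–Utev maximal inequality, with the constant $1+\sqrt2$ reduced to $3/2$.

**1. Results.** Consider a strictly stationary sequence $(X_i)_{i\in\mathbb Z}$ with $E[X_1]=0$ and $E[X_1^2]<\infty$. Write $\mathcal F_k=\sigma(X_i,\ i\le k)$, let $\mathcal I$ be the invariant $\sigma$-field of the sequence, and put

$$S_0=0,\qquad S_n=X_1+\cdots+X_n,\qquad W_n(t)=n^{-1/2}S_{[nt]},\quad 0\le t\le1 .$$

We use $\|\cdot\|$ for the $L_2$ norm and $\Longrightarrow$ for weak convergence in the Skorohod space over $[0,1]$. Our aim is to prove the following theorem of Peligrad and Utev (2005).

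THEOREM 1.1. *Suppose that*

$$\sum_{n=1}^\infty\frac{\|E(S_n|\mathcal F_0)\|}{n^{3/2}}<\infty. \tag{1}$$

*Then there is an integrable random variable $\eta\ge0$ such that:*

(i) *$W_n\Longrightarrow\sqrt\eta\,W$, where $W$ is a standard Brownian motion independent of $\eta$;*

(ii) *the variables $n^{-1}\max_{1\le k\le n}S_k^2$, $n\ge1$, are uniformly integrable;*

(iii) *$n^{-1}E(S_n^2|\mathcal I)\to\eta$ in $L_1$, and hence $n^{-1}E(S_n^2)\to\sigma^2:=E[\eta]$.*

Condition (1) is due to Maxwell and Woodroofe (2000), who derived the central limit theorem from it. Peligrad and Utev also showed that it is optimal, by a separate example which is not revisited here.

The original proof of Theorem 1.1 uses two dyadic inductions, a pathwise inequality of Dedecker and Rio (2000), a combinatorial lemma on subadditive sequences and a blocking argument. The shortest later proof known to us has two stages. First, a maximal inequality is proved by the dyadic induction of Peligrad, Utev and Wu (2007) [see also Section 4 of Cuny (2017)] and is expressed in terms of the series (1) by subadditivity. Then Gordin and Peligrad (2011) apply it to the stationary sequences generated by the averages $E(S_m|\mathcal F_0)/m$. They show that the series (1) of these new sequences tends to zero as $m\to\infty$, and conclude by their criterion for martingale approximation.

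Here one estimate does the work of both stages. We observe that the *difference* between the averages of orders $m$ and $2m$ has the form $h-Q^mh$, where $Q$ is the one-step prediction operator. Along each residue class modulo $m$, the partial sums generated by such a variable are a martingale minus a single term, so Doob's inequality applies at once. Summing over $m=1,2,4,\ldots$ gives the approximating martingale. No induction is needed, nor any prior maximal inequality for $S_n$. That inequality comes out as a by-product (Proposition 2.2).

We have not found this argument in the literature, but its tools are known. The martingale–coboundary decomposition is that of Gordin (1969) and Gordin and Lifšic (1978). The averages, which go back to Wu and Woodroofe (2004), appear in Gordin and Peligrad (2011) together with the upper limit of the norms $N_n$ below and a use of dominated convergence. Doob's inequality is combined with the bound of a maximum by a sum of powers in Peligrad, Utev and Wu (2007). Splitting into residue classes is the usual device for $m$-dependent variables [see Hoeffding (1963)]. The subadditivity of $\|E(S_n|\mathcal F_0)\|$ and the passage to a dyadic series come from Peligrad and Utev (2005). All of these steps are proved below. We quote only classical facts about martingales.

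Section 2.1 contains the main estimate, Sections 2.2 and 2.3 treat the telescoping series, and Section 2.4 completes the proof.

**2. Proof of Theorem 1.1.** We may take the $X_i$ to be the coordinates of $\mathbb R^{\mathbb Z}$, so that $X_i=X_0\circ T^i$, where $T$ is the shift. Write $E_k=E(\cdot|\mathcal F_k)$ and recall that $(E_kZ)\circ T^i=E_{k+i}(Z\circ T^i)$. The operator

$$Qh=E_0(h\circ T),\qquad h\in L_2(\mathcal F_0),$$

is a contraction, and $Q^mh=E_0(h\circ T^m)$. Thus $E_0S_m=QX_0+\cdots+Q^mX_0$, and so

$$E_0S_{m+l}=E_0S_m+Q^mE_0S_l,\qquad m,l\ge0. \tag{2}$$

For $Z\in L_2$, define

$$S_k(Z)=\sum_{i=0}^{k-1}Z\circ T^i,\qquad R_n(Z)=\frac1{\sqrt n}\max_{1\le k\le n}|S_k(Z)|,\qquad N_n(Z)=\|R_n(Z)\|.$$

In particular, $S_k=S_k(X_1)$. Each $N_n$ is a norm, and it is continuous on $L_2$ because

$$N_n(Z)\le\sqrt n\,\|Z\|. \tag{3}$$

Let $\mathcal D$ be the closed subspace $\{D\in L_2(\mathcal F_1):E_0D=0\}$. For $D\in\mathcal D$ the sequence $S_k(D)$ is a martingale, so orthogonality and Doob's inequality give

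$$\|D\|\le N_n(D)\le2\|D\|. \tag{4}$$

2.1. *Analysis of the sums generated by $h-Q^mh$.*

LEMMA 2.1. *Let $h\in L_2(\mathcal F_0)$, $m\ge1$ and $f=h-Q^mh$. Then:*

(a) *$N_n(f)\le3\sqrt m\,\|h\|$ for every $n\ge1$;*

(b) *there is $D\in\mathcal D$ with $\|D\|\le3\sqrt m\,\|h\|$ and $N_n(f-D)\to0$ as $n\to\infty$.*

PROOF. (a) Fix $a\in\{0,\ldots,m-1\}$, and let $\ell_a$ be the number of integers in $\{0,\ldots,n-1\}$ congruent to $a$ modulo $m$. The variables $Z_s=h\circ T^{a+sm}$ are adapted to $\mathcal G_s=\mathcal F_{a+sm}$, and $f\circ T^{a+sm}=Z_s-E(Z_{s+1}|\mathcal G_s)$. Hence, for $0\le k<\ell_a$,

$$\sum_{s=0}^{k}f\circ T^{a+sm}=\Big[Z_0+\sum_{s=1}^k\big(Z_s-E(Z_s|\mathcal G_{s-1})\big)\Big]-E(Z_{k+1}|\mathcal G_k). \tag{5}$$

The bracket is a martingale in $k$, made of at most $\ell_a$ orthogonal summands, each of norm at most $\|h\|$. By Doob's inequality, the maximum of its absolute value has norm at most $2\sqrt{\ell_a}\,\|h\|$. For the last term in (5), bounding the maximum of the squares by their sum gives $\sqrt{\ell_a}\,\|h\|$.

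Each of $S_1(f),\ldots,S_n(f)$ is a sum of expressions (5), at most one for each $a$. Since $\sum_a\ell_a=n$, the Cauchy–Schwarz inequality yields

$$\sqrt n\,N_n(f)\le3\|h\|\sum_{a=0}^{m-1}\sqrt{\ell_a}\le3\|h\|\sqrt{mn}.$$

(b) Put $g=h+Qh+\cdots+Q^{m-1}h$ and $D=g\circ T-Qg\in\mathcal D$. Since $f=g-Qg$, we have $S_k(f-D)=g-g\circ T^k$. Therefore, for every $c>0$,

$$N_n(f-D)^2\le\frac4nE\Big[\max_{0\le k\le n}g^2\circ T^k\Big]\le\frac{4c^2}n+8E[g^2\mathbf 1_{\{|g|>c\}}].$$

Letting $n\to\infty$ and then $c\to\infty$ shows that $N_n(f-D)\to0$. Finally, $\|D\|\le N_n(f)+N_n(f-D)$ by (4), and the bound on $\|D\|$ follows from (a) as $n\to\infty$. □

2.2. *The telescoping sum and the maximal inequality.* For $j\ge0$, set

$$h_j=2^{-j}E_0S_{2^j},\qquad f_j=h_j-h_{j+1},\qquad \delta_j=2^{j/2}\|h_j\|=2^{-j/2}\|E_0S_{2^j}\|.$$

With $m=l=2^j$, relation (2) reads $h_{j+1}=\frac12(h_j+Q^{2^j}h_j)$. This gives the key identity and, by Lemma 2.1(a), a bound uniform in $n$:

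$$f_j=\tfrac12\big(h_j-Q^{2^j}h_j\big),\qquad N_n(f_j)\le\tfrac32\delta_j. \tag{6}$$

Let $D_*=X_1-E_0X_1\in\mathcal D$. Since $h_0=E_0X_1$, we have, for every $s\ge0$,

$$X_1=D_*+\sum_{j=0}^{s-1}f_j+h_s. \tag{7}$$

The next result is not needed for Theorem 1.1, but it is now immediate. It is Proposition 2.3 of Peligrad and Utev (2005), with $3/2$ in place of $1+\sqrt2$, and it does not require (1).

PROPOSITION 2.2. *If $n$ and $r$ are integers with $2^{r-1}<n\le2^r$, then*

$$E\Big[\max_{1\le k\le n}S_k^2\Big]\le n\Big(2\|X_1\|+\frac32\sum_{j=0}^{r-1}\frac{\|E(S_{2^j}|\mathcal F_0)\|}{2^{j/2}}\Big)^2 .$$

PROOF. The case $r=0$ is trivial. Otherwise apply $N_n$ to (7) with $s=r-1$. By (4), $N_n(D_*)\le2\|X_1\|$. The terms $f_j$ are bounded in (6), and (3) gives $N_n(h_{r-1})\le\sqrt2\,\delta_{r-1}\le\frac32\delta_{r-1}$. □

2.3. *Analysis of the dyadic series.*

LEMMA 2.3. *Condition* (1) *implies $\sum_{j\ge0}\delta_j<\infty$.*

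PROOF. Let $v_n=\|E_0S_n\|$. By (2), $v_n\le v_i+v_{n-i}$ for $1\le i\le n$. Summing over $i$ gives $nv_n\le2\sum_{i=1}^nv_i$. Consequently,

$$\sum_{j\ge0}\delta_j\le2\sum_{j\ge0}2^{-3j/2}\sum_{i=1}^{2^j}v_i=2\sum_{i\ge1}v_i\sum_{j:\,2^j\ge i}2^{-3j/2}\le4\sum_{i\ge1}\frac{v_i}{i^{3/2}}.\qquad\square$$

2.4. *Martingale approximation and the end of the proof.* The following approximation was first obtained by Gordin and Peligrad (2011), who deduced it from the Peligrad–Utev inequality.

PROPOSITION 2.4. *Under* (1), *there is $D\in\mathcal D$ such that $N_n(X_1-D)\to0$.*

PROOF. By (6) and Lemma 2.1(b), for each $j$ there is $D_j\in\mathcal D$ with $\|D_j\|\le\frac32\delta_j$ and $N_n(f_j-D_j)\to0$ as $n\to\infty$. By Lemma 2.3, the series $D=D_*+\sum_{j\ge0}D_j$ converges in $\mathcal D$, and $\|h_s\|\le\delta_s\to0$. Thus (7) gives $X_1-D=\sum_{j\ge0}(f_j-D_j)$ in $L_2$. Since $N_n$ is a continuous norm,

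$$N_n(X_1-D)\le\sum_{j\ge0}N_n(f_j-D_j).$$

The $j$th term tends to zero as $n\to\infty$, and it is at most $\frac92\delta_j$ by (4) and (6). The result follows by dominated convergence. □

It remains to transfer the three conclusions from the martingale $M_k=S_k(D)$ to $S_k$.

PROOF OF THEOREM 1.1. Take $D$ from Proposition 2.4, and put

$$\eta=E(D^2|\mathcal I),\qquad \varepsilon_n=N_n(X_1-D)=\frac1{\sqrt n}\Big\|\max_{1\le k\le n}|S_k-M_k|\Big\|\longrightarrow0 .$$

(i) The classical invariance principle for stationary martingale differences states that, for any $D\in\mathcal D$, the process $n^{-1/2}S_{[nt]}(D)$ converges weakly to $E(D^2|\mathcal I)^{1/2}\,W(t)$, with $W$ a standard Brownian motion independent of $E(D^2|\mathcal I)$. [See Hall and Heyde (1980), Chapter 4, or the martingale case of Theorem 1 in Dedecker and Rio (2000).] The uniform distance between this process and $W_n$ has $L_2$ norm $\varepsilon_n$, so $W_n$ has the same limit.

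(ii) Fix $\varepsilon>0$. By truncating $D$ and subtracting the conditional mean given $\mathcal F_0$, we find a bounded $B\in\mathcal D$ with $\|D-B\|\le\varepsilon$. The Doob and Burkholder inequalities give, with an absolute constant $C$,

$$E[R_n(B)^4]\le Cn^{-2}E\Big[\Big(\sum_{i=0}^{n-1}B^2\circ T^i\Big)^2\Big]\le CE[B^4].$$

Now $R_n(X_1)\le R_n(X_1-D)+R_n(D-B)+R_n(B)$, and $(x-c)^+\le x^2/c$ for $c>0$. Hence, by (4),

$$\|(R_n(X_1)-c)^+\|\le\varepsilon_n+2\varepsilon+c^{-1}\sqrt{CE[B^4]}.$$

As $\varepsilon$ is arbitrary, $\lim_{c\to\infty}\limsup_{n}\|(R_n(X_1)-c)^+\|=0$. Since $x^2\mathbf 1_{\{x>2c\}}\le4[(x-c)^+]^2$ and each $R_n(X_1)^2$ is integrable, the sequence $R_n(X_1)^2=n^{-1}\max_{k\le n}S_k^2$ is uniformly integrable.

(iii) Let $A\in\mathcal I$. The quantity $\|\mathbf 1_A-E_k\mathbf 1_A\|$ does not depend on $k$, by invariance, and tends to zero as $k\to\infty$, by martingale convergence. So $A\in\mathcal F_0$ up to a null set, and $\mathbf 1_AD\in\mathcal D$. Since $S_n(\mathbf 1_AD)=\mathbf 1_AM_n$, orthogonality gives $E[\mathbf 1_AM_n^2]=nE[\mathbf 1_AD^2]$. This means that $E(M_n^2|\mathcal I)=n\eta$. Therefore

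$$E\Big|\frac{E(S_n^2|\mathcal I)}n-\eta\Big|\le\frac{\|S_n-M_n\|\,\|S_n+M_n\|}n\le\varepsilon_n\big(\varepsilon_n+2\|D\|\big)\longrightarrow0 .$$

Taking expectations gives $n^{-1}E(S_n^2)\to E[\eta]$. □
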